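\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\bbF}{{\mathbb{F}}}
\newcommand{\bbT}{{\mathbb{T}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\cA}{{\mathcal{A}}}
\newcommand{\cH}{{\mathcal{H}}}
\newcommand{\cL}{{\mathcal{L}}}
\newcommand{\fg}{{\mathfrak{g}}}

\begin{document}

\title[Linear parts of isomorphisms]{Linear Parts of Isomorphisms of
Higher Rank Analytic Toeplitz Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Power classified the analytic Toeplitz algebras of single vertex
higher rank graphs with minimal Gelfand space by the product unitary
equivalence class of their relations. We give a short proof, by
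comparison of Fourier coefficients and linear algebra, which applies
to all finitely generated single vertex graphs and to all bounded
isomorphisms.
\end{abstract}

\maketitle

\section{Introduction}

The left shifts on $\ell^2(\bbF_n^+)$ generate the noncommutative disc
algebra $\cA_n$ and, in the weak operator topology, the free semigroup
algebra $\cL_n$. These algebras determine the number $n$ of
generators; see Popescu \cite{Pop} and Davidson and Pitts \cite{DP}. A
single vertex $k$-graph, in the sense of Kumjian and Pask \cite{KuP},
is a semigroup $\bbF_\theta^+$ in which $k$ free semigroups are joined
by a set $\theta$ of commutation relations. Its left shifts generate
algebras $\cA_\theta$ and $\cL_\theta$, introduced by Kribs and Power
\cite{KrP}, and one asks how much of $\theta$ they determine.

Power \cite[Theorem 7.3]{Po} showed that when the Gelfand spaces are
of minimal type, isometric isomorphism of either kind of algebra
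amounts to product unitary equivalence of the relations. His proof
identifies the Gelfand space with part of an algebraic variety,
singles out the origin by a connectivity argument, and establishes a
Schwarz lemma for biholomorphic maps between such varieties. Power and
Solel \cite{PS} removed the minimality hypothesis in rank 2, and
allowed unitary commutation relations. They return a displaced origin
to its place by constructing automorphisms from those of Voiculescu
\cite{V}, and then use a Schwarz lemma. Work on subproduct systems
also centres on isomorphisms that fix the origin. See Shalit and Solel
\cite{SS} and Davidson, Ramsey and Shalit \cite{DRS} for rank 1, and
Gurevich \cite{G} for rank 2.

In this article we prove the classification without locating or moving
the origin, and without the Gelfand space, holomorphic maps or
M\"obius automorphisms. Given an isomorphism $\Phi$ and a generator
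$e$, let $Te$ be the term of degree one in the Fourier series of
$\Phi(L_e)$. Comparison of terms of degrees one and two shows that the
linear map $T$ carries one set of relations to the other, whatever the
constant terms may be (Proposition \ref{linear}). Elementary column
operations make $T$ block diagonal, and the unitary parts of its
blocks give the required equivalence (Proposition \ref{unitary}). The
outcome, Theorem \ref{main}, holds in every rank with no minimality
hypothesis. The isomorphism need only be bounded, and for $\cL_\theta$
it is not assumed to be weak star continuous.

The closest precedent for this approach is the theorem of Bell and
Zhang \cite{BZ} that isomorphic connected graded algebras, finitely
generated in degree one, are isomorphic as graded algebras. They too
pass to the linear part of a map that may have constant terms. We do
not use their theorem, as quadratic relations can be treated directly.
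Other borrowed ideas are credited where they occur, and no proof below
depends on a result from the papers cited.

Power's theorem ends with a description of automorphisms, which we
prove in Section 6. As printed, that description needs two
qualifications, and we give examples to show that both are necessary.
The enumerations of small $2$-graphs in \cite{Po} are a separate
matter and are not revisited.

\section{Relations and Fourier series}

Take generators $e_{ip}$, for $1\le i\le k$ and $1\le p\le n_i$, and
call $i$ the \emph{colour} of $e_{ip}$. A \emph{permutation set}
$\theta$ consists of a permutation $\theta_{ij}$ of
$\{1,\dots,n_i\}\times\{1,\dots,n_j\}$ for each $i<j$. The unital
semigroup $\bbF_\theta^+$ is defined by the relations
\[
e_{ip}e_{jq}=e_{jq'}e_{ip'},\qquad (p',q')=\theta_{ij}(p,q).
\]
The degree $d(w)=(d_1(w),\dots,d_k(w))$ counts the letters of each
colour in $w$. As in \cite{Po}, we assume throughout that
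$\bbF_\theta^+$ is left and right cancelative. The property in the
next lemma is part of the definition of a $k$-graph. The lemma serves
only to cover the formally weaker hypothesis of cancelation, and a
reader concerned with $k$-graphs may skip its proof.

\begin{lem}\label{factor}
Each element of $\bbF_\theta^+$ has exactly one expression
$w_1\cdots w_k$ with $w_i$ a word of colour $i$. The same holds for
any other ordering of the colours.
\end{lem}

\begin{proof}
Existence is clear. Distinct words of one colour are distinct
elements, since no relation applies to them. Fix a degree, and let $W$
and $Z$ be the finite sets of possible words $w_1$ and
$w_2\cdots w_k$. By induction on $k$ the words in $Z$ are distinct
elements. By left cancelation it suffices to exclude an equation
$xs=x's'$ with $x\ne x'$ in $W$ and $s,s'$ in $Z$.

Moving letters in a fixed order gives a bijection
$(t,y)\mapsto(x,s)$ from $Z\times W$ to $W\times Z$ with $ty=xs$.
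Regard each such equation as an edge from $t$ to $s$. Every vertex of
$Z$ has $|W|$ incoming and $|W|$ outgoing edges, so every edge lies on
a closed path. Suppose that $ty=xs=x's'$ with $x\neq x'$. A closed
path starting with this edge gives $tv=wt$, where $v$ and $w$ are
words of colour 1 beginning with $y$ and $x$. Starting instead from
$ty=x's'$ gives $tv=w't'$, with $t'\in Z$ and $w'\ne w$ of colour 1.
Hence
\[
tv^N=w^r w' v_r t_r \qquad (0\le r<N)
\]
for some words $v_r$ of colour 1 and some $t_r\in Z$. The $N$ words
$w^rw'v_r$ are distinct, so by right cancelation the $t_r$ are
distinct. This is impossible for $N>|Z|$.
\end{proof}

We regard the semigroup algebra $\bbC[\bbF_\theta^+]$ as a dense
subspace of the Fock space $\cH_\theta=\ell^2(\bbF_\theta^+)$, and
write $\|x\|$ for the Hilbert space norm. The operators $L_x$ of left
multiplication by $x\in\bbC[\bbF_\theta^+]$ are called
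\emph{polynomials}. Their closures in the norm and weak operator
topologies are $\cA_\theta$ and $\cL_\theta$.

Let $E_i$ be the span of the generators of colour $i$ and let
$E=E_1\oplus\dots\oplus E_k$. By Lemma \ref{factor} the isometries
$L_v$, for words $v$ of a fixed colour and length, have orthogonal
ranges. In particular $\|L_x\|=\|x\|$ for $x\in E_i$. The relations
define unitaries
\[
u^\theta_{ij}:E_i\otimes E_j\to E_j\otimes E_i,\qquad
e_{ip}\otimes e_{jq}\mapsto e_{jq'}\otimes e_{ip'},
\]
and we put $u^\theta_{ji}=(u^\theta_{ij})^{-1}$. The kernel of the
multiplication map $E\otimes E\to\bbC[\bbF_\theta^+]$ is the
\emph{relation space}
\[
R_\theta=\bigoplus_{i<j}\,
\{\zeta-u^\theta_{ij}\zeta:\zeta\in E_i\otimes E_j\},
\]
and $\bbC[\bbF_\theta^+]$ is the quotient of the tensor algebra of $E$
by the ideal that $R_\theta$ generates. For a second permutation set
$\tau$ we write $F=F_1\oplus\dots\oplus F_l$ in place of $E$.

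\begin{defn}
The sets $\theta$ and $\tau$ are \emph{product unitarily equivalent}
if $k=l$ and, after a possible relabeling of the colours of $\tau$,
there are unitaries $A_i:E_i\to F_i$ with
\begin{equation}\label{pue}
u^\tau_{ij}(A_i\otimes A_j)=(A_j\otimes A_i)u^\theta_{ij}\qquad(i<j).
\end{equation}
\end{defn}

Since $u^\theta_{ij}$ is the permutation matrix $\pi(\theta_{ij})$
followed by the tensor flip, \eqref{pue} is Power's condition
$\pi(\tau_{ij})(A_i\otimes A_j)=(A_i\otimes A_j)\pi(\theta_{ij})$.
Relabeling does not change the algebras and so must be allowed, as it
is in \cite[Theorem 7.1]{Po}.

Given such unitaries, $A=\bigoplus A_i$ satisfies
$(A\otimes A)R_\theta=R_\tau$ and so extends to an isomorphism
$\bbC[\bbF_\theta^+]\to\bbC[\bbF_\tau^+]$. By Lemma \ref{factor} this
acts in degree $(m_1,\dots,m_k)$ as the unitary
$A_1^{\otimes m_1}\otimes\dots\otimes A_k^{\otimes m_k}$. It therefore
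extends, as in \cite{Po}, to a unitary $U=U_{A_1,\dots,A_k}$ from
$\cH_\theta$ to $\cH_\tau$ with
\begin{equation}\label{spatial}
UL_xU^*=L_{Ux}\qquad (x\in\bbC[\bbF_\theta^+]).
\end{equation}

We also need some standard facts on Fourier series. The \emph{Fourier
series} of $X\in\cL_\theta$ is the vector $X1=\sum c_ww$. As $X$
commutes with the right shifts, it acts on each basis vector as left
multiplication by this series. So the series determines $X$, and
series multiply formally. Writing $X_m\in\bbC[\bbF_\theta^+]$ for the
part of total degree $m$, we have
\begin{equation}\label{fourier}
(XY)_m=\sum_{a+b=m}X_aY_b,\qquad \sum_m\|X_m\|^2\le\|X\|^2.
\end{equation}

For $\lambda\in\bbT^k$, conjugation by the unitary
$w\mapsto\lambda^{d(w)}w$ preserves $\cL_\theta$ and multiplies $c_w$
by $\lambda^{d(w)}$. Averaging these conjugates against Fej\'er
kernels shows that $X$ is a strong limit of polynomials involving only
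words that occur in its series. Averaging over the $i$th circle
against $\sum_{m=0}^{N-1}\lambda_i^{-m}$ gives a map
$D_i:\cL_\theta\to\cL_\theta$, of norm at most $N$, which deletes the
terms with $d_i(w)\ge N$.

\section{Linear equivalence of relations}

We show here that the relation space determines $\theta$, even when
the colours and the inner product are forgotten.

Let $E$ be a finite dimensional complex vector space and $R$ a
subspace of $E\otimes E$. A \emph{colouring} of $(E,R)$ is a
decomposition $E=E_1\oplus\dots\oplus E_k$ into nonzero subspaces such
that
\[
R=\bigoplus_{i<j}\,\{\zeta-u_{ij}\zeta:\zeta\in E_i\otimes E_j\}
\]
for some linear bijections $u_{ij}:E_i\otimes E_j\to E_j\otimes E_i$.
The group $G$ of invertible maps $g$ with $(g\otimes g)R=R$ carries
colourings to colourings. The maps $X$ with
$(X\otimes I+I\otimes X)R\subseteq R$ form a linear space $\fg$ which
is closed under commutators, and $\exp X\in G$ for $X\in\fg$.

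Let $P_i$ be the idempotents onto the summands $E_i$ of a colouring.
We make two observations.
\begin{itemize}
\item[(a)] $(P_i\otimes P_i)R=0$. If $D=\sum\lambda_iP_i$ then
$(D\otimes D)R\subseteq R$ and $D\in\fg$.
\item[(b)] If $\psi:E\to E$ is linear and $(\psi\otimes\psi)R=0$, then
each $\psi E_i$ is either $0$ or $\psi E$.
\end{itemize}
For (a), note that $D\otimes D$ and $D\otimes I+I\otimes D$ act on the
$(i,j)$ summand of $R$ as the scalars $\lambda_i\lambda_j$ and
$\lambda_i+\lambda_j$. In (b) the hypothesis gives
$\psi E_i\otimes\psi E_j=\psi E_j\otimes\psi E_i$, so the nonzero
spaces $\psi E_i$ all coincide.

The next proof is modelled on the exchange argument for the
Krull--Schmidt theorem.

\begin{lem}\label{exchange}
If $E_1,\dots,E_k$ and $F_1,\dots,F_l$ are colourings of $(E,R)$, then
$k=l$ and some element of $G$ carries the $F_j$ onto the $E_i$, in
some order.
\end{lem}

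\begin{proof}
It suffices to move a given $F_j$ onto some $E_i$ by an element of $G$
that fixes the other summands $F_h$, for we can then do this for each
$j$ in turn.

Let $Q$ be the idempotent onto $F_j$ in the second colouring. Since
$\sum_i QP_iQ=Q$ has nonzero trace, there is $P=P_i$ such that $QPQ$
has an eigenvalue $\lambda\ne0$, with an eigenvector in $F_j$. Put
$\psi=Q(P-\lambda I)$, so that $(\psi\otimes\psi)R=0$ by (a). Each
$\psi E_h$ is $0$ or $QE_h$, and $QE_h$ is $0$ or $F_j$ by (b). Thus
$\psi E$ is $0$ or $F_j$, and by (b) for the second colouring the same
is true of $\psi F_j$. But $\psi$ annihilates the eigenvector, so
$\psi F_j=0$. That is, $QPQ=\lambda Q$.

Now $X=(I-Q)PQ$ lies in $\fg$, since $2X=[P,Q]+[[P,Q],Q]$, and
$X^2=0$. Hence $G$ contains
\[
g=\exp(\lambda^{-1}X)=I+\lambda^{-1}X=(I-Q)+\lambda^{-1}PQ.
\]
This map fixes $F_h$ for $h\ne j$. Also $PF_j=gF_j$ is nonzero, and so
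equals $PE=E_i$ by (b).
\end{proof}

\begin{prop}\label{unitary}
If there is a linear bijection $T:E\to F$ with
$(T\otimes T)R_\theta=R_\tau$, then $\theta$ and $\tau$ are product
unitarily equivalent.
\end{prop}

\begin{proof}
The spaces $T^{-1}F_j$ form a colouring of $(E,R_\theta)$. By the
lemma, after composing $T$ with an element of $G$ and relabeling, we
may assume that $T$ is a direct sum of bijections $T_i:E_i\to F_i$.
Then
\[
u^\tau_{ij}(T_i\otimes T_j)=(T_j\otimes T_i)u^\theta_{ij}.
\]
We finish as in the usual proof that similar unitaries are unitarily
equivalent. Let $T_i=A_i|T_i|$ be the polar decomposition. The unitary
parts of the two sides above are the two sides of \eqref{pue}, and so
these are equal.
\end{proof}

\section{Linear parts}

A \emph{point derivation} at a character $\rho$ is a linear functional
$\delta$ with $\delta(XY)=\rho(X)\delta(Y)+\delta(X)\rho(Y)$. The
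following lemma is the only place where the weakly closed algebras
need separate attention. It adapts the argument of Davidson and Pitts
\cite{DP} for characters of $\cL_n$ lying over the open ball.

\begin{lem}\label{derivation}
Let $\rho$ be a character of $\cA_\theta$ or $\cL_\theta$ such that
$r_i=(\sum_p|\rho(L_{e_{ip}})|^2)^{1/2}<1$ for all $i$. A bounded
point derivation $\delta$ at $\rho$ which vanishes on the generators
is zero.
\end{lem}

\begin{proof}
The functional $\delta$ vanishes on polynomials, which settles the
case of $\cA_\theta$. Suppose that $Y\in\cL_\theta$ involves only
words $w$ with $d_i(w)\ge N$, and let $v$ run over the words of colour
$i$ and length $N$. Then $L_v^*Y\in\cL_\theta$ and
$Y=\sum_vL_v(L_v^*Y)$. Indeed this holds for polynomials of the same
kind, by Lemma \ref{factor}, and passes to strong limits. As the $L_v$
have orthogonal ranges and $\sum_v|\rho(L_v)|^2=r_i^{2N}$,
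\[
|\delta(Y)|=\Big|\delta\Big(\sum_v\rho(L_v)L_v^*Y\Big)\Big|
\le r_i^N\|\delta\|\,\|Y\|.
\]
Any $X\in\cL_\theta$ is the sum of the polynomial $D_1\cdots D_kX$ and
the $k$ operators $(\mathrm{id}-D_i)D_1\cdots D_{i-1}X$, to which this
estimate applies. So
$|\delta(X)|\le(N+1)^k\|\delta\|\,\|X\|\sum_ir_i^N$, which tends to
$0$ as $N\to\infty$.
\end{proof}

Let $\Phi$ be a bounded isomorphism $\cA_\theta\to\cA_\tau$ or
$\cL_\theta\to\cL_\tau$. Its \emph{constant part} $\alpha:E\to\bbC$
and its \emph{linear part} $T:E\to F$ are defined by
\[
\alpha(x)=\Phi(L_x)_0,\qquad Tx=\Phi(L_x)_1 .
\]
Define $\partial:E\otimes E\to E$ by
$\partial(x\otimes y)=\alpha(x)y+\alpha(y)x$.

\begin{prop}\label{linear}
The map $T$ is bijective, $\partial R_\theta=0$, and
$(T\otimes T)R_\theta=R_\tau$.
\end{prop}

\begin{proof}
The character $\rho(X)=\Phi(X)_0$ has $r_i<1$ for all $i$. Otherwise
there is $x\in E_i$ with $\|x\|\le1$ and $\alpha(x)=1$. As $\Phi(L_x)$
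is not scalar its series is $1+y+\cdots$, where $y\neq0$ is
homogeneous of positive degree and the omitted terms have higher
degree. Then $\Phi(L_x^N)$ has series $1+Ny+\cdots$, and so
$N\|y\|\le\|\Phi\|$ for all $N$, which is absurd.

Let $f\in F$ be orthogonal to $TE$. By \eqref{fourier},
$\delta(X)=\langle\Phi(X)_1,f\rangle$ is a bounded point derivation at
$\rho$. It vanishes on the generators and so is zero. Taking
$X=\Phi^{-1}(L_f)$ gives $f=0$. Thus $T$ is onto. The same applies to
the linear part of $\Phi^{-1}$, so $\dim E=\dim F$ and $T$ is
bijective.

Let $r=\sum x_\nu\otimes y_\nu$ lie in $R_\theta$. Then
$\sum\Phi(L_{x_\nu})\Phi(L_{y_\nu})=0$, and the terms of degrees one
and two in this equation are
\[
T(\partial r)=0,\qquad
\sum(Tx_\nu)(Ty_\nu)+\Phi(L_{\partial r})_2=0.
\]
The first gives $\partial r=0$, and the second then says that
$(T\otimes T)r\in R_\tau$. So $(T\otimes T)R_\theta\subseteq R_\tau$.
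Equality holds because, by symmetry, $\dim R_\tau\le\dim R_\theta$.
\end{proof}

In rank 2 the condition $\partial R_\theta=0$ says that $\alpha$ lies
in the \emph{core} of Power and Solel, which they characterise by
means of point derivations \cite[Section 3]{PS}.

\section{Classification}

The equivalence of (i), (ii) and (iii) below is the assertion of
\cite[Theorem 7.3]{Po}, where it is also assumed that the generator
multiplicities agree and that the Gelfand spaces are of minimal type.

\begin{thm}\label{main}
For any cancelative permutation sets $\theta$ and $\tau$, each of the
following conditions implies the others.
\begin{itemize}
\item[(i)] There is an isometric isomorphism $\cA_\theta\to\cA_\tau$.
\item[(i$'$)] There is a bounded isomorphism $\cA_\theta\to\cA_\tau$.
\item[(ii)] There is an isometric isomorphism $\cL_\theta\to\cL_\tau$.
\item[(ii$'$)] There is a bounded isomorphism $\cL_\theta\to\cL_\tau$.
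\item[(iii)] There is a product unitary equivalence between $\theta$
and $\tau$.
\end{itemize}
\end{thm}

\begin{proof}
By \eqref{spatial}, (iii) implies (i) and (ii), and these imply (i$'$)
and (ii$'$) respectively. Either of the latter implies (iii), by
Propositions \ref{linear} and \ref{unitary}.
\end{proof}

For multiplicities $(n,1)$, condition (iii) says that two permutation
matrices are unitarily equivalent. The traces of the powers of such a
matrix determine its cycle type, so the two $2$-graphs are isomorphic.
Thus the theorem also contains \cite[Theorem 8.3]{Po}.

\medskip
\noindent{\bf Remark.} Once unique factorisation is available, the
proof uses only that the $u_{ij}^\theta$ are unitary. It therefore
applies equally to product systems of finite dimensional Hilbert
spaces over $\bbZ_+^k$. For $k=2$ these are the unitary commutation
relations classified in \cite{PS}.

\section{Automorphisms}

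To describe individual isomorphisms we make use of isometry. The next
result is \cite[Theorem 7.2]{Po}. The removal of the higher order
terms follows \cite{Po} and \cite{PS}, but two norm computations take
the place of the Schwarz lemma.

\begin{prop}\label{vacuum}
An isometric isomorphism $\Phi:\cA_\theta\to\cA_\tau$ with constant
part $\alpha=0$ is implemented by the unitary $U_{A_1,\dots,A_k}$ of a
product unitary equivalence.
\end{prop}

\begin{proof}
Since $\alpha=0$ we have $\Phi(X)_1=TX_1$ for polynomials, and hence
for all $X\in\cA_\theta$. So $T^{-1}$ is the linear part of
$\Phi^{-1}$. By \eqref{fourier}, $T$ and $T^{-1}$ map generators to
vectors of norm at most one. In the Hilbert--Schmidt norm, therefore,
\[
\|T-(T^{-1})^*\|_2^2=\|T\|_2^2+\|T^{-1}\|_2^2-2\dim E\le0 ,
\]
and $T$ is unitary. For a generator $e$ we now have
$\|Te\|=1=\|\Phi(L_e)\|$, so by \eqref{fourier} the series of
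$\Phi(L_e)$ has no other terms. Thus $\Phi(L_x)=L_{Tx}$ for all
$x\in E$.

Let $y\in F_j$ be a unit vector and write $x=T^{-1}y=\sum x_i$ with
$x_i\in E_i$. Since $y\otimes y\perp R_\tau$ we have
$x\otimes x\perp R_\theta$. This means that
$u^\theta_{ih}(x_i\otimes x_h)=x_h\otimes x_i$, so the $x_i$ commute
in $\bbC[\bbF_\theta^+]$. As $\|L_x\|=\|L_y\|=1$ and
$\sum\|x_i\|^2=1$,
\[
1\ge\|x^2\|^2=\sum_i\|x_i\|^4+4\sum_{i<h}\|x_i\|^2\|x_h\|^2
=1+2\sum_{i<h}\|x_i\|^2\|x_h\|^2 .
\]
Hence only one $x_i$ is nonzero. The subspace $T^{-1}F_j$ lies in the
union of the $E_i$, and so in one of them. By symmetry, and after
relabeling, $T$ is a direct sum of unitaries $A_i:E_i\to F_i$. These
satisfy \eqref{pue} because $(T\otimes T)R_\theta=R_\tau$, and $\Phi$
agrees with the map \eqref{spatial} on the generators.
\end{proof}

Let $V_\theta\subseteq\bbC^{n_1}\times\dots\times\bbC^{n_k}$ be the
set of scalar solutions $z=(z_1,\dots,z_k)$ of the relations. The
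hypothesis of \emph{minimal type} in \cite{Po} says that if
$z\in V_\theta$ has two nonzero blocks, then each block $z_i$ is a
multiple of $(1,\dots,1)$.

\begin{thm}\label{auto}
Suppose that $V_\theta$ is of minimal type and that at least two of
the $n_i$ exceed $1$. Then the isometric automorphisms of $\cA_\theta$
are precisely the maps implemented by the unitaries
$U_{A_1,\dots,A_k}$ of product unitary equivalences of $\theta$ with
itself. Those which do not permute the colours are given by the
unitary solutions of
\[
\pi(\theta_{ij})(A_i\otimes A_j)=(A_i\otimes A_j)\pi(\theta_{ij})
\qquad(i<j).
\]
\end{thm}

\begin{proof}
By \eqref{spatial} and Proposition \ref{vacuum} we need only show that
every isometric automorphism has $\alpha=0$. Given $i$, choose
$j\ne i$ with $n_j\ge2$. Let $ef=f'e'$ be a relation with $e,e'$ of
colour $i$ and $f,f'$ of colour $j$. The $E_j$ component of the
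equation $\partial(e\otimes f-f'\otimes e')=0$ reads
$\alpha(e)f=\alpha(e')f'$. It follows that $V_\theta$ contains every
point with $z_i=(\alpha(e_{ip}))_p$, with $z_j$ arbitrary, and with
all other blocks zero. Taking $z_j=(1,0,\dots,0)$ gives $z_i=0$.
\end{proof}

\noindent{\bf Remark.} The last sentence of \cite[Theorem 7.3]{Po}
mentions neither permutations of colours nor a condition on the $n_i$.
Both are needed. The relations $e_pf_q=f_{p+1}e_q$, with indices
modulo $2$, come from a $4$-cycle and are of minimal type, and the
exchange $e_p\leftrightarrow f_p$ preserves them.

For multiplicities $(1,1)$, $\cA_\theta$ is the bidisc algebra, whose
M\"obius automorphisms are unitarily implemented and may have
$\alpha\ne0$. The same happens for all multiplicities
$(n,1,\dots,1)$. There
$\cH_\theta=\ell^2(\bbF_n^+)\otimes\ell^2(\bbZ_+^{k-1})$ and the
generators are $L_e\otimes I$ and $\Gamma_j\otimes S_j$, where
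$\Gamma_j$ is induced by a permutation of the $n$ letters and $S_j$ is
a coordinate shift. Let $W$ be Voiculescu's unitary for a nonzero
multiple of $(1,\dots,1)$ in the open ball. Its formula
\cite[Section 4]{PS} is symmetric in the letters, so $W$ commutes with
each $\Gamma_j$, and $W\otimes I$ implements an automorphism of
$\cA_\theta$ with $\alpha\ne0$. Thus Theorem \ref{auto} covers every
case of minimal type in which its conclusion is true.

\end{document}
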